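\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RA}{\mathbf A}
\newcommand{\Nm}{\mathbf N}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
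\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Norm varieties with many non-split fibres]{Strong approximation for norm varieties with many non-split fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong approximation with algebraic Brauer--Manin obstruction for new families of equations
$$\prod_{i=1}^m N_{L_i/k}(x_i)=P(t)$$
over an arbitrary number field $k$, without Schinzel's hypothesis. The number of non-split fibres can be arbitrarily large. They must lie over points of degree at most two, and the primes with no factor of degree one in any $L_i$ must be rare in proportion to this number. For example, if $P$ is a separable product of $n$ linear or quadratic polynomials over $\Q$, then $N_{\Q(2^{1/\ell})/\Q}(x)=P(t)$ satisfies strong approximation off the real place for all primes $\ell\geq Cn$, where $C$ is an absolute constant.
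\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $X$ be the smooth locus of the affine variety
\begin{equation}\label{neq}
\prod_{i=1}^m N_{L_i/k}(x_i)=c\prod_{j=1}^n p_j(t)^{e_j},
\end{equation}
where the $L_i/k$ are finite field extensions, $c\in k^\times$, the $p_j$ are distinct monic irreducible polynomials and $e_j\geq 1$. The fibre of $t:X\to\mathbb A^1_k$ over $p_j=0$ is split exactly when some $L_i$ embeds into $k[t]/(p_j)$ over $k$. We write $J$ for the set of the other indices $j$.

Rational points on \eqref{neq} have been obtained by

$\bullet$ descent (for instance $k=\Q$, $m=1$ and a quadratic right-hand side; see \cite{DSW});

$\bullet$ additive combinatorics ($k=\Q$ and linear $p_j$; see \cite{BM}, \cite{HW}, and \cite{AW} for conic bundles with one further imaginary quadratic factor);

$\bullet$ sieves of small dimension (the Hasse principle for $k=\Q$, $\deg p_j\leq 3$ and suitable fields such as $\Q(2^{1/\ell})$; see \cite{Ir}, \cite{Sh});

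$\bullet$ the fibration method under Schinzel's hypothesis (see \cite{CSS}, \cite{HWW}).

\noindent The second and third methods let both the numerator and the denominator of $t$ vary. For integral points only one variable is left, and much less is known. Derenthal and Wei \cite{DW} treated a quadratic polynomial with a root in a quartic field, and there are conditional results for affine Ch\^atelet surfaces in \cite{Gu} and \cite{Mi}. Cao, Wei and Xu \cite[Theorems 1.2 and 1.3]{CWX} proved strong approximation with Brauer--Manin obstruction when $J=\emptyset$. They obtained it for arbitrary $J$ under Schinzel's hypothesis, if one $L_i/k$ is cyclic and $t$ is unbounded at all real places. (Their first theorem also admits factors with $[L_i:k]\mid e_j$. That case needs a correction, see Example \ref{counter}, and here such factors get no special treatment.)

In this paper we prove unconditional results in which $|J|$ is arbitrarily large. To our knowledge they are the first of this kind for \eqref{neq}. There are three difficulties.

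D1: one needs an $S$-integer $t$ which meets the non-split fibres only at primes where they split.

D2: a quadratic $p_j(t)$ can have a prime factor larger than the range of $t$, which no sieve removes directly.

D3: the values $p_j(t)$ have many uncontrolled prime factors, and all of them contribute to the Brauer--Manin pairing on the fibre.

For D1 we use Iwaniec's half-dimensional sieve \cite{Iw}. The idea that norm equations can lead to sieve problems of very small dimension is due to Irving \cite{Ir} and was developed by Shute \cite{Sh}. For D2 we read off the class of the large prime from its cofactor, as Irving does. In one variable the cofactor can itself exceed the range of $t$. We count such cofactors with Kloosterman sums, adapting Hooley's method \cite{Ho} to number fields. For D3 we change components at auxiliary primes as in \cite[\S4]{CWX}, and remove the remaining obstruction by reciprocity.

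We use the following notation. The set of archimedean places is $\infty_k$, the adeles and finite adeles are $\RA_k$ and $\RA_k^f$, and $k_\infty=\prod_{v\in\infty_k}k_v$. For a finite set of places $S\supset\infty_k$, the ring of $S$-integers is $\fo_S$. For finite $v$, the ring of integers of $k_v$ is $\fo_v$ and its residue field is $\mathbb F_v$. The absolute norm of an ideal is denoted by $\Nm$. We put $\Gamma_K=\Gal(\bar k/K)$ and $\Br_1(X)=\ker(\Br(X)\to\Br(X_{\bar k}))$, and $X(\RA_k)^B$ is the set of adelic points orthogonal to $B\subset\Br(X)$. For an \'etale $k$-algebra $L$, let $\delta(L)$ be the proportion of elements of $\Gamma_k$ with no fixed point in $\Hom_k(L,\bar k)$. This is the density of the primes of $k$ with no factor of degree one in $L$.

\begin{defi}
Let $f:X\to\mathbb A^1_k$ be a morphism from a smooth variety. A connected component $E$ of $X(k_\infty)$ is \emph{unbounded} if $f(E)$ is unbounded in $k_\infty$. We say that $X$ has property (SA) if, for every unbounded $E$ and every open $W\subset X(\RA_k^f)$,
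$$(E\times W)\cap X(\RA_k)^{\Br_1(X)}\neq\emptyset\quad\Longrightarrow\quad (E\times W)\cap X(k)\neq\emptyset .$$
\end{defi}

Unboundedness at a single place is enough here. If all components are unbounded, then (SA) gives strong approximation off $\infty_k$ with respect to $\Br_1(X)$, that is, density of $X(k)$ in the projection of $X(\RA_k)^{\Br_1(X)}$ to $X(\RA_k^f)$. For \eqref{neq} all components are unbounded if $k$ has a complex place. The same holds if some $L_i$ has a real place, since one can then solve \eqref{neq} for a real coordinate. In general bounded components must be excluded, by \cite[Example 6.2]{DW} and \cite[Proposition 2.3]{CWX}.

Our first result concerns linear factors.

\begin{thm}\label{m1}
Let $X$ be the smooth locus of \eqref{neq} and suppose that $\deg p_j=1$ for $j\in J$. Suppose that for some $r\leq m$ the algebra $L=L_1\times\dots\times L_r$ satisfies
$$\Br_{\mathrm{nr}}(\Res^1_{L/k}\mathbb G_m)=\Br(k)\qquad\text{and}\qquad |J|\,\delta(L)<\tfrac12 .$$
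Then $X$ has property {\rm(SA)}.
\end{thm}

The condition on the unramified Brauer group holds if $L$ is a field of prime degree, or if $r\geq2$ and the Galois closures of $L_1,\dots,L_r$ are linearly disjoint (see \cite{CTS87}, \cite{DeW}; Lemma \ref{goodlem} checks directly what we use). In the second case $\delta(L)=\prod\delta(L_i)$. So for fields of degree at most $d$ it suffices that $r\geq d\log(2|J|)$, whatever the Galois groups are. No $L_i$ has to be cyclic, or even solvable.

Our second result allows quadratic factors.

\begin{thm}\label{m2}
There is an absolute constant $c_0>0$ with the following property. Let $X$ be the smooth locus of \eqref{neq} and suppose that $\deg p_j\leq2$ for $j\in J$. Assume one of the following.

{\rm(i)} $L_1/k$ has prime degree $\ell$, its Galois closure is solvable of degree $\ell h$, and $|J|\leq c_0h$.

{\rm(ii)} For some $r\leq m$ the extensions $L_1,\dots,L_r$ are abelian and linearly disjoint over $k$, and
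$$|J|\prod_{i=1}^r\Big(1-\frac1{[L_i:k]}\Big)\leq c_0 .$$
Then $X$ has property {\rm(SA)}.
\end{thm}

Case (i) applies to $L_1=k(a^{1/\ell})$ for all large primes $\ell$ and all $a\in k^\times\setminus k^{\times\ell}$. Case (ii) removes Schinzel's hypothesis from \cite[Theorem 1.3]{CWX} for factors of degree at most two, once there are $\log_2|J|+O(1)$ independent quadratic fields among the $L_i$.

One expects (SA) for all equations \eqref{neq}. We do not prove this, and our theorems say nothing about a single quadratic field when $J\neq\emptyset$. The case $x^2+y^2=\prod(t-a_j)$ would already imply the tuples conjecture for sums of two squares, for which see \cite{Fr}.

Section 2 contains the counting results. In \S3 we prove the statement that replaces Schinzel's hypothesis. In \S4 we deduce (SA) for fibrations with an action of an arbitrary torus. Theorems \ref{m1} and \ref{m2} follow in \S5, which ends with two examples.

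\section{Counting $S$-integers}

In this section $S$ contains $\infty_k$, the places above $2$ and those ramified over $\Q$, and $\fo_S$ is principal. Put $k_S=\prod_{v\in S}k_v$ and $|y|=\prod_{v\in S}|y_v|_v$ with normalised absolute values. Thus $|\alpha|=\Nm(\alpha\fo_S)$ for $\alpha\in k^\times$. We normalise the Haar measure of $k_S$ so that $\fo_S$ has covolume one. Under the standard additive character $\psi$ of $k_S$, the lattice $\fo_S$ is its own dual.

A set of Schwartz--Bruhat functions is \emph{bounded} if each archimedean Schwartz seminorm is bounded on it and, at the finite places, its members have a common compact support and a common open period. The Fourier transform preserves bounded sets. Implied constants may depend on $k$, $S$ and the other fixed data, unless they are called absolute.

\begin{lem}\label{count}
Let $F$ run over a bounded set of functions on $k_S$. For $y\in k_S^\times$, a non-zero ideal $\fa\subset\fo_S$ and $b\in\fo_S$, one has uniformly
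$$\sum_{0\neq h\in\fa}|F(h/y)|\ll\frac{|y|}{\Nm\fa},\qquad \sum_{t\in b+\fa}F(t/y)=\frac{|y|}{\Nm\fa}\int F+O(1).$$
\end{lem}

\begin{proof}
For the first bound, divide $y$ by a generator of $\fa$ to reduce to $\fa=\fo_S$. By the $S$-unit theorem we may then assume that $y$ is the product of an element of a fixed compact subset of $k_S^\times$ and a real number $\lambda>0$ placed at all archimedean places. Only elements $h$ of a fixed lattice in $k_\infty$ contribute. With $d=[k:\Q]$, the sum is $\ll\sum_{h\neq0}(1+\|h\|/\lambda)^{-d-1}\ll\lambda^d\ll|y|$. The second formula follows from Poisson summation and the first bound applied to $\widehat F$.
\end{proof}

The first bound uses only a majorant of $F$. It can therefore be applied in each variable separately to a bounded set of functions on $k_S^2$.

Let $\mathcal A$ be a finite set with non-negative weights, and let a subset $\mathcal A_v$ be given for each $v\notin S$. For squarefree $\fd\subset\fo_S$, write the weight of $\bigcap_{v\mid\fd}\mathcal A_v$ as $g(\fd)Y+r_\fd$, where $g$ is multiplicative and $0\leq g(v)<1$. Assume that
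\begin{equation}\label{dim}
\prod_{u\leq\Nm v<u'}(1-g(v))^{-1}\leq\Big(\frac{\log u'}{\log u}\Big)^\kappa\Big(1+\frac{L_0}{\log u}\Big)\qquad(2\leq u<u').
\end{equation}
Let $\mathcal S(z)$ be the weight of the elements lying in no $\mathcal A_v$ with $\Nm v<z$.

\begin{lem}\label{sieve}
There is an absolute constant $c_1\geq1$ such that the following holds for $1<s\leq 2$ and $z$ large in terms of $k,S,L_0,s$.

{\rm(1)} If $\kappa=2$, then $\ \mathcal S(z)\leq c_1Y\prod_{\Nm v<z}(1-g(v))+\sum_{\Nm\fd\leq z}|r_\fd|$.

{\rm(2)} If $\kappa=\frac12$, then $\ \mathcal S(z)\geq\frac12\sqrt{s-1}\;Y\prod_{\Nm v<z}(1-g(v))-\sum_{\Nm\fd\leq z^s}|r_\fd|$.
\end{lem}

\begin{proof}
For rational primes, the Rosser--Iwaniec sieve \cite[Theorem 11.13]{FI} of level $z^\sigma$ gives upper and lower bounds of this shape, with factors $F_\kappa(\sigma)+o(1)$ and $f_\kappa(\sigma)+o(1)$ and with remainders summed up to the level. The functions $F_\kappa$ and $f_\kappa$ depend only on $\kappa$, and by \cite{Iw} or \cite[Chapter 14]{FI}
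$$f_{1/2}(\sigma)=\Big(\frac{e^\gamma}{\pi\sigma}\Big)^{1/2}\int_1^\sigma\frac{du}{\sqrt{u(u-1)}}\geq\sqrt{\sigma-1}\qquad(1\leq\sigma\leq\tfrac32).$$

To transfer this to $k$, order the $v\notin S$ by norm and attach the $i$-th rational prime $p(v)$ to the $i$-th of them. The prime ideal theorem gives $p(v)\asymp\Nm v$. Hence \eqref{dim} persists with another $L_0$, and $\prod_{v\mid\fd}p(v)=\Nm\fd^{1+o(1)}$. Multiplying $z$ by a constant changes the product in the main term by a factor $1+o(1)$. For (2), take $\sigma=(1+s)/2$. For (1), sift only up to $z^{1/20}$ with level $z^{1/2}$, and compare the products by \eqref{dim}.
\end{proof}

Now let $K=k(a)$ be a quadratic extension with $a$ integral over $\fo_S$. Put $R=\fo_S[a]$, $K_S=K\otimes_kk_S$ and $N=N_{K/k}$. Consider the $\fo_S$-scheme $\mathcal Y$ of factorisations
$$\xi\eta=t-a\qquad(\xi,\eta\in R,\ t\in\fo_S).$$
If $\xi=d-ca$ and $\eta=e\,\mathrm{Tr}(a)-b-ea$, the equation says that $de-bc=1$ and determines $t$. So $\mathcal Y\cong\mathrm{SL}_2$. Expanding also gives
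\begin{equation}\label{tform}
ct=d-N(\xi)e .
\end{equation}

Fix $v_0\in\infty_k$. We identify a real number $x>0$ with the element of $k_S^\times$ equal to $x$ at $v_0$ and to $1$ elsewhere. Fix smooth compactly supported functions $\Phi\geq0$ on $k_S$, with $\int\Phi=1$, and $\varphi\geq0$ on
$$K_S^\circ=\{d-ca\in K_S^\times:\ c\in k_S^\times\}.$$
Put $I(\varphi)=\int\varphi(\xi)|N\xi|^{-1}d\xi$, where $d\xi$ is the product measure in $(c,d)$.

\begin{prop}\label{kloos}
Let $x,y\geq1$ be real and put $H=|x|$ and $M=|y|^2$. Let $\fd$ be squarefree and $P\in\mathcal Y(\fo_S/\fd)$. If $M\leq H^2$ and $\Nm\fd\leq H$, then for every $\epsilon>0$
$$\sum_{\substack{(\xi,\eta,t)\in\mathcal Y(\fo_S)\\ (\xi,\eta,t)\equiv P\bmod\fd}}\varphi(\xi/y)\Phi(t/x)=\frac{H\,I(\varphi)}{\#\mathcal Y(\fo_S/\fd)}\prod_{v\notin S}(1-\Nm v^{-2})+O\big(H^\epsilon(M^{3/4}+HM^{-1/4})\big).$$
\end{prop}

\begin{proof}
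Let $r$ generate $\fd$, and let $b_0,c_*,d_0,e_0\in\fo_S$ lift the coordinates of $P$. Fix $c\equiv c_*\bmod r$. We may assume that $c'=c/y$ lies in a fixed compact subset of $k_S^\times$, so $|c|\asymp M^{1/2}$. The points to be counted correspond to the pairs $(d,e)\in\fo_S^2$ with
$$d\equiv d_0,\quad e\equiv e_0\pmod r,\qquad de\equiv1+b_0c\pmod{cr}.$$
These form a set $Z_c$ of classes modulo $cr$. Counting one prime at a time gives
$$\#Z_c=|c|\prod_{v\mid c,\ v\nmid r}(1-\Nm v^{-1}).$$
By \eqref{tform} the weight of $(d,e)$ is $F_c(d/y,\,ey/x)$, where
$$F_c(d',e')=\varphi(d'-c'a)\,\Phi\Big(\frac{d'/x-N(d'-c'a)e'}{c'}\Big).$$
The $F_c$ form a bounded set, because $c'$ and $N(d'-c'a)$ stay in compact subsets of $k_S^\times$ and $1/x$ is bounded. By Poisson summation the sum over $(d,e)$ equals
\begin{equation}\label{poisson}
\frac H{|cr|^2}\sum_{h,h'\in\fo_S}T(h,h')\,\widehat F_c\Big(\frac{hy}{cr},\frac{h'x}{cry}\Big),\qquad T(h,h')=\sum_{(d,e)\in Z_c}\psi\Big(\frac{hd+h'e}{cr}\Big).
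\end{equation}

Write $c=c^\flat c^\sharp$, where $c^\sharp$ is prime to $r$ and all primes of $c^\flat$ divide $r$. By the Chinese remainder theorem, $T(h,h')$ is the product of a sum with $|c^\flat|$ terms and a Kloosterman sum modulo $c^\sharp$. Weil's bound over finite fields and the elementary bound for odd prime powers (see \cite[Theorem 11.11 and \S12.3]{IK}) give
$$T(h,h')\ll H^\epsilon\,|c^\flat|^{1/2}\,|c|^{1/2}\,\Nm(h,h',c)^{1/2}.$$
Put $A=|cr|/|y|\gg1$ and $A'=|cry|/H\gg M/H$, so that $AA'=|cr|^2/H$. For an ideal $\fe\mid c$, Lemma \ref{count} bounds the sum of $|\widehat F_c|$ in \eqref{poisson} over $(h,h')\in\fe\times\fe$, $(h,h')\neq(0,0)$, by $O((A+A'+AA')/\Nm\fe)$. Summing over $\fe$, the non-zero frequencies contribute
$$\ll H^{2\epsilon}\,|c^\flat|^{1/2}M^{1/4}(1+H/M).$$
By the same lemma there are $O(M^{1/2}/|c^\flat|)$ values of $c$ with a given ideal $(c^\flat)$. The sum of $|c^\flat|^{-1/2}$ over these ideals is $O(H^\epsilon)$. After renaming $\epsilon$, the total is within the stated error.

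For the zero frequency, integration in $e'$ gives $\widehat F_c(0,0)=|c'|G(c')$, where
$$G(c')=\int\varphi(d'-c'a)\,|N(d'-c'a)|^{-1}\,dd',\qquad\int G=I(\varphi).$$
So this frequency contributes
$$\frac H{|r|^2|y|}\sum_{c\equiv c_*\bmod r}G(c/y)\sum_{\fe\mid c,\ (\fe,r)=1}\frac{\mu(\fe)}{\Nm\fe}.$$
Only ideals with $\Nm\fe\ll|y|$ occur. We exchange the sums and apply Lemma \ref{count} to get
$$H\,I(\varphi)\,|r|^{-3}\prod_{v\notin S,\ v\nmid r}(1-\Nm v^{-2})+O(H^{1+\epsilon}M^{-1/2}).$$
Since $\#\mathcal Y(\mathbb F_v)=\Nm v^3(1-\Nm v^{-2})$, this is the stated main term.
\end{proof}

\section{A substitute for Schinzel's hypothesis}

We call a subset of $\Gamma_K$ \emph{Frobenian} if it is the inverse image of a union of conjugacy classes in a finite quotient. It is \emph{abelian} if the quotient can be taken abelian.

\begin{thm}\label{subst}
Let $p_1,\dots,p_n$ be distinct monic irreducible polynomials over $k$, with roots $a_j\in\bar k$ and $k_j=k(a_j)$. Let $C_j\subset\Gamma_{k_j}$ be Frobenian of measure $1-\delta_j<1$, and put $\Delta=\sum\delta_j$. With the absolute constant $c_0=1/(8000c_1)$, assume either

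{\rm(a)} all $p_j$ are linear and $\Delta<\frac12$, or

{\rm(b)} all $p_j$ have degree at most two, all $C_j$ are abelian and $\Delta\leq2c_0$.

\noindent Then the following holds for every finite set $S$ containing a certain finite set of places. Let $\mathcal U_v\subset k_v$ be non-empty and open for $v\in S$. Suppose that for some $v_0\in\infty_k$ there is a non-empty open $D\subset k_{v_0}^\times$ with $xD\subset\mathcal U_{v_0}$ for all large real $x$. Then there is $t\in\fo_S$, lying in every $\mathcal U_v$ and not a root of any $p_j$, such that
\begin{equation}\label{goal}
\mathrm{Frob}_\fq\in C_j\quad\text{for all $j$ and all primes $\fq$ of $k_j$, not above $S$, which divide $t-a_j$.}
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: preparation.} We require that, outside $S$, the polynomial $\prod p_j$ is integral with separable reduction, the extensions defining the $C_j$ are unramified, and $\Nm v>2\sum\deg p_j$. We are free to add further places $v$ to $S$, taking $\mathcal U_v=\{t\in\fo_v:\prod p_j(t)\in\fo_v^\times\}$. So we may assume that $S$ is as in \S2, that the rings $R_j=\fo_S[a_j]$ are principal, and that $S$ contains a finite place split in $k_j$ for each quadratic $k_j$.

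The roots of $p_j$ in $\mathbb F_v$ correspond to the primes $\fq$ of $R_j$ of degree one over $v$. Only such primes can divide $t-a_j$. Call a root \emph{bad} if $\mathrm{Frob}_\fq\notin C_j$ and \emph{good} otherwise. Let $\Xi_v\subset\mathbb F_v$ be the set of bad roots of all the $p_j$. Put $\omega(v)=|\Xi_v|$, and let $\rho_j(v)$ be the number of roots of $p_j$. By the Chebotarev theorem,
$$\sum_{\Nm v<u}\frac{\omega(v)}{\Nm v}=\Delta\log\log u+\mathrm{const}+O\Big(\frac1{\log u}\Big).$$
The same formula holds for $\rho_j$ with $1$ in place of $\Delta$, and for the number of good roots of $p_j$ with $1-\delta_j$. In particular
$$\Pi(u):=\prod_{v\notin S,\ \Nm v<u}\Big(1-\frac{\omega(v)}{\Nm v}\Big)\sim\mathrm{const}\cdot(\log u)^{-\Delta}.$$

In case (b), let $C_j$ come from the finite abelian quotient $G_j$. By Artin reciprocity there is a continuous homomorphism $\alpha_j:(k_j\otimes k_S)^\times\to G_j$ sending $\xi\in k_j^\times$ to the Artin symbol of $\xi R_j$. It is surjective, since $R_j$ is principal. Shrink $D$ and the $\mathcal U_v$ with $v\neq v_0$ so that $\alpha_j(t-a_j)$ takes a single value for $t\in xD\times\prod_{v\neq v_0}\mathcal U_v$ and all large $x$.

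Choose $\Phi$ as in \S2 with support in $D\times\prod_{v\neq v_0}\mathcal U_v$, and give $t\in\fo_S$ the weight $\Phi(t/x)$. Let $H=|x|$ tend to infinity, and put $z=H^{1/50}$. Then $\Pi(z)\leq8\,\Pi(H)$ for large $H$. Every $t$ of non-zero weight lies in all the $\mathcal U_v$ and satisfies $0<|p_j(t)|\ll H^{\deg p_j}$.

\smallskip
\emph{Step 2: a lower bound.} Fix $0<\varepsilon\leq\frac15$. We sift by the conditions $t\bmod v\in\Xi_v$. Lemma \ref{count} gives $Y=H$, $g(v)=\omega(v)/\Nm v$ and $r_\fd\ll H^{o(1)}$ for $\Nm\fd\leq H$. By Lemma \ref{sieve}(2) with $s=1+\varepsilon$, the $t$ which avoid $\Xi_v$ for all $\Nm v<H^{1-\varepsilon}$ have weight at least
\begin{equation}\label{lower}
\big(\tfrac12\sqrt\varepsilon+o(1)\big)H\,\Pi(H).
\end{equation}
Call such a $t$ \emph{exceptional} if it violates \eqref{goal}. In that case there is a $j$ with
\begin{equation}\label{fact}
(t-a_j)R_j=\fm\fp,\qquad\mathrm{Frob}_\fp\notin C_j,\qquad\Nm\fp\geq H^{1-\varepsilon},\qquad\Nm\fm\ll H^{\deg p_j-1+\varepsilon},
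\end{equation}
where $\fp$ is prime of degree one over $k$. It suffices to show that the exceptional $t$ have smaller weight than \eqref{lower}.

\smallskip
\emph{Step 3: a fixed cofactor.} Fix $j$, and write $\fm_v$ for the part of an ideal $\fm\subset R_j$ above $v$. Let $\nu_v(\fm)$ be the measure of the $t\in\fo_v$ with $\fm_v\mid t-a_j$. Let $\nu_v'(\fm)$ be the measure of the $t\in\fo_v$ which avoid $\Xi_v$ and for which $\fm_v$ is exactly the part of $t-a_j$ above $v$. Put
$$\nu(\fm)=\prod_{\Nm v<z}\nu_v'(\fm)\prod_{\Nm v\geq z}\nu_v(\fm).$$
Summing over all possible $\fm_v$ gives
\begin{equation}\label{local}
\sum_{\fm_v}\nu'_v=1-\frac{\omega(v)}{\Nm v},\qquad\sum_{\fm_v}\nu_v=1+\frac{\rho_j(v)}{\Nm v-1}.
\end{equation}
We claim that, uniformly in $\fm$, the exceptional $t$ with this $j$ and $\fm$ have weight at most
\begin{equation}\label{fixed}
c_1H\nu(\fm)+O(H^{1/40}).
\end{equation}

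There are none if $\nu(\fm)=0$. Otherwise the $t$ with $\fm\mid t-a_j$ form one class modulo $\fa=\fm\cap\fo_S$, and $\Nm\fa^{-1}=\prod_v\nu_v(\fm)$. For $\Nm v<z$, remove from this class the $t$ for which $t\bmod v\in\Xi_v$ or $(t-a_j)\fm^{-1}$ is not prime to $v$. This removes at most $\omega(v)+\rho_j(v)$ classes modulo $\fa v$ and leaves the proportion $\nu'_v/\nu_v$. Hence \eqref{dim} holds with $\kappa=2$, uniformly in $\fm$, and $r_\fd\ll H^{o(1)}$ by Lemma \ref{count}. The $t$ in question survive, so Lemma \ref{sieve}(1) gives \eqref{fixed}. Summed over $\Nm\fm\leq H^{3/4}$, the error terms are $o(H\Pi(H))$.

\smallskip
\emph{Step 4: case {\rm(a)}.} Take $\varepsilon<1/100$. The ideal $\fm$ in \eqref{fact} is supported on places with $\Nm v<H^{2\varepsilon}$. By \eqref{local}, the sum of $\nu(\fm)$ over all ideals with this support is
$$\Pi(z)\prod_{H^{2\varepsilon}\leq\Nm v<z}\frac{\nu'_v(R_j)}{1-\omega(v)/\Nm v}\sim(100\varepsilon)^{1-\delta_j}\,\Pi(z).$$
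So the exceptional weight is at most $\big(8c_1\sum_j(100\varepsilon)^{1-\delta_j}+o(1)\big)H\Pi(H)$. As $1-\delta_j>\frac12$, this is less than \eqref{lower} for small $\varepsilon$.

\smallskip
\emph{Step 5: case {\rm(b)}, small cofactors.} Take $\varepsilon=\frac15$. Since $\alpha_j(t-a_j)$ is constant, the Artin symbol of $\fm$ in \eqref{fact} lies in a fixed set $Z_j\subset G_j$ with $|Z_j|=\delta_j|G_j|$.

By \eqref{local}, the sum of $\nu(\fm)$ over the ideals supported on $\Nm v<H$ is $(50+o(1))\Pi(z)$. Twist this sum by a character $\chi\neq1$ of $G_j$. The factor at a place with $\Nm v<z$ becomes
$$1-\frac{\omega(v)}{\Nm v}-\sum_{\fq\mid v\ \text{good}}\frac{1-\chi(\fq)}{\Nm v}+O(\Nm v^{-2}),$$
and the product of the other factors remains bounded. The good primes have density greater than $\frac12$, so a positive density of them have $\chi(\fq)\neq1$. The twisted sum is therefore $o(\Pi(z))$. By orthogonality of characters and \eqref{fixed}, the exceptional $t$ for $j$ with $\Nm\fm\leq H^{3/4}$ have weight at most
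\begin{equation}\label{each}
(50c_1\delta_j+o(1))\,H\,\Pi(z).
\end{equation}
For linear $p_j$ this covers all cofactors.

\smallskip
\emph{Step 6: case {\rm(b)}, large cofactors.} Let $K=k_j$ be quadratic, and use the notation of \S2 with $a=a_j$. Let $r_K$ be the residue at $1$ of the zeta function of $R$. By the class number formula, the set $\{\xi\in K_S^\times:1\leq|N\xi|\leq2\}/R^\times$ has volume $r_K\log2$ for $d\xi/|N\xi|$. The map $\alpha_j$ is surjective and trivial on $R^\times$ and on the positive reals at $v_0$. Hence
$$\Lambda=\{\xi\in K_S^\times:\ 1\leq|N\xi|\leq2,\ \alpha_j(\xi)\in Z_j\}$$
is compact modulo $R^\times$, of volume $\delta_jr_K\log2$.

The open set $K_S^\circ$ maps onto $K_S^\times/R^\times$. Indeed, $S$ contains a split finite place, so some $u\in R^\times$ has no non-zero power in $k$. Given $\xi$ and $v\in S$, the $v$-component of $u^i\xi$ then lies in $k_v$ for at most one $i\in\Z$. A partition of unity therefore provides a function $\varphi$ as in \S2 with
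$$\sum_{u\in R^\times}\varphi(u\xi)\geq1\quad(\xi\in\Lambda),\qquad I(\varphi)\leq\delta_jr_K .$$

Let $H^{3/4}\leq M=|y|^2\ll H^{6/5}$. Give $\mathcal Y(\fo_S)$ the weights of Proposition \ref{kloos}. For $\Nm v<z$, remove the points for which $t\bmod v\in\Xi_v$ or $\eta$ is not invertible modulo $v$. Suppose that $t$ is exceptional with $M\leq\Nm\fm\leq2M$. Then each generator $\xi$ of $\fm$ has $\xi/y\in\Lambda$ and yields a surviving point. So the weight of these $t$ is at most the weight of the survivors.

A surviving point of $\mathcal Y(\mathbb F_v)$ is determined by a free choice of an invertible $\eta$ and of $t\notin\Xi_v$. Thus
$$1-g(v)=(1-\Nm v^{-2})^{-1}\Big(1-\frac{\omega(v)}{\Nm v}\Big)\prod_{\fq\mid v}\Big(1-\frac1{\Nm\fq}\Big),$$
and \eqref{dim} holds with $\kappa=2$. Proposition \ref{kloos} gives $Y=H\,I(\varphi)\prod_{v\notin S}(1-\Nm v^{-2})$ and
$$\sum_{\Nm\fd\leq z}|r_\fd|\ll z^4H^{o(1)}(M^{3/4}+HM^{-1/4})\ll H^{0.99}.$$
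Mertens' theorem for $K$ gives $\prod_{\Nm v<z}\prod_{\fq\mid v}(1-\Nm\fq^{-1})\sim e^{-\gamma}/(r_K\log z)$. By Lemma \ref{sieve}(1), the survivors have weight at most $c_1\delta_jH\Pi(z)/\log z$ for large $H$. Fewer than $\log H$ values of $M$ cover the range $H^{3/4}<\Nm\fm\ll H^{6/5}$. So the large cofactors also contribute at most \eqref{each}.

In total the exceptional weight is at most $(800c_1\Delta+o(1))H\Pi(H)$. Since $800c_1\Delta\leq\frac15<\frac1{2\sqrt5}$, this is less than \eqref{lower}.
\end{proof}

\section{Non-split fibrations over $\mathbb A^1_k$ with a torus action}

Let $\Gamma=\Gamma_K$ act continuously on a finite set $\Sigma$, with stabilisers $\Gamma_\sigma$.

\begin{defi}\label{good}
A family of continuous characters $\chi_\sigma:\Gamma_\sigma\to\Q/\Z$ $(\sigma\in\Sigma)$ is \emph{coherent} if $\chi_{g\sigma}(ghg^{-1})=\chi_\sigma(h)$ for $g\in\Gamma$, $h\in\Gamma_\sigma$, and $\chi_\sigma=\chi_\tau$ on $\Gamma_\sigma\cap\Gamma_\tau$. A Frobenian set $C\subset\bigcup_\sigma\Gamma_\sigma$ is \emph{adapted to $\Sigma$} if for every coherent family there is a continuous character $\chi$ of $\Gamma$ with $\chi=\chi_\sigma$ on $C\cap\Gamma_\sigma$ for all $\sigma$.
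\end{defi}

Coherent families occur in \cite[\S2.1]{HWW}, where they describe unramified Brauer classes on norm tori. A Frobenian subset of an adapted set is adapted. A set adapted to a $\Gamma$-stable subset of $\Sigma$ is adapted to $\Sigma$.

In this section $X$ is any smooth geometrically integral $k$-variety with an action of a torus $T$, and $f:X\to\mathbb A^1_k$ is surjective and $T$-invariant. We assume that $V=f^{-1}(U)\to U$ is a $T$-torsor, where $U$ is the complement of the zeros of distinct monic irreducible polynomials $p_1,\dots,p_n$. Let $a_j$ be a root of $p_j$ and $k_j=k(a_j)$. Let $\Sigma_j$ be the $\Gamma_{k_j}$-set of irreducible components of multiplicity one of the geometric fibre over $a_j$.

\begin{thm}\label{main}
Let $C_j\subset\Gamma_{k_j}$ be adapted to $\Sigma_j$ for $1\leq j\leq n$. Suppose that the pairs $(p_j,C_j)$ with $C_j\neq\Gamma_{k_j}$ satisfy {\rm(a)} or {\rm(b)} of Theorem \ref{subst}. Then $X$ has property {\rm(SA)}.
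\end{thm}

We need three known facts. Fix an integral model $\mathcal X$ of $X$ outside a finite set of places.

\begin{lem}\label{finite}
Let $E$ be a component of $X(k_\infty)$ and let $W=\prod W_v\subset X(\RA_k^f)$ be open and compact. There is a finite subgroup $B\subset\Br_1(V)$ such that, for $t\in U(k)$, if $E\times W$ meets $X_t(\RA_k)^B$ then it meets $X_t(k)$.
\end{lem}

\begin{proof}
By \cite[Proposition 3.4]{CWX}, one can choose $B$ so that the assumption implies that $E\times W$ meets $X_t(\RA_k)^{\Br_1(X_t)}$. The torsor $X_t$ is then trivial by \cite[Corollaire 8.7]{Sa}. Its rational points are dense in this set, up to connected components at $\infty_k$, by \cite[Th\'eor\`eme 2]{Ha08}.
\end{proof}

\begin{lem}[Harari's formal lemma]\label{formal}
Let $B'\subset\Br(V)$ be a finite subgroup and $S$ a finite set of places. Let $x_v\in V(k_v)$ $(v\in S)$ satisfy $\sum_{v\in S}\inv_vb(x_v)=0$ for $b\in B'\cap\Br(X)$. Then one can add finitely many places to $S$, with points $x_v\in V(k_v)\cap\mathcal X(\fo_v)$, so that the sum vanishes for all $b\in B'$.
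\end{lem}

\begin{proof}
Consider the characters $b\mapsto\inv_vb(x)$ of $B'$, with $x\in V(k_v)\cap\mathcal X(\fo_v)$, which occur for infinitely many $v$. Their common kernel lies in $\Br(X)$, by \cite[Th\'eor\`eme 2.1.1]{Ha94} in the form \cite[Theorem 13.4.1]{CTS21}. So $b\mapsto-\sum_{v\in S}\inv_vb(x_v)$ is a sum of such characters. Realise them at distinct new places.
\end{proof}

For $b\in\Br_1(V)$ and $\sigma\in\Sigma_j$, the residue of $b$ along $\sigma$ vanishes over $\bar k$. It is therefore a character $\chi_{b,\sigma}$ of $\Gamma_\sigma$. These characters are additive in $b$ and satisfy the first condition of Definition \ref{good}.

\begin{lem}\label{loc}
Let $B'\subset\Br_1(V)$ be finite. For almost all $v$ and all $t\in\fo_v\cap U(k_v)$ the following holds.

{\rm(1)} If all $p_j(t)$ are units, there is $y\in X_t(k_v)\cap\mathcal X(\fo_v)$ at which $B'$ vanishes.

{\rm(2)} Suppose that $\ord_\fq(t-a_j)=e>0$ for a prime $\fq\mid v$ of $k_j$, and that a Frobenius element $g\in\Gamma_{k_j}$ at $\fq$ fixes $\sigma\in\Sigma_j$. Then there is $y\in X_t(k_v)\cap\mathcal X(\fo_v)$ with $\inv_vb(y)=e\,\chi_{b,\sigma}(g)$ for all $b\in B'$.
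\end{lem}

\begin{proof}
Spread out $f$, the torsor, the components and $B'$. Part (1) follows from Lang's theorem, Hensel's lemma and $\Br(\fo_v)=0$. In (2), the reduction of $\sigma$ is geometrically integral over $\mathbb F_v$. By the Lang--Weil estimates it has an $\mathbb F_v$-point which lies on no other component and at which $f$ is smooth. Hensel's lemma lifts this point to a point $y$ over $t$, which meets $\sigma$ with multiplicity $e$. The formula is then \cite[Corollaire 2.4.3]{Ha94}, with the corresponding sign convention for residues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=\prod E_v$ be unbounded and let $(x_v)\in E\times W$ be orthogonal to $\Br_1(X)$. We may assume that $W=\prod W_v$ is open and compact. Take $B$ from Lemma \ref{finite}. We must find $t\in U(k)$ and a point of $X_t(\RA_k)^B$ in $E\times W$.

\smallskip
\emph{Step 1: two parts of the obstruction.} A quadruple $(j,g,\sigma,\tau)$, with $g\in\Gamma_{k_j}$ fixing $\sigma,\tau\in\Sigma_j$, defines the character
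\begin{equation}\label{switch}
b\longmapsto\chi_{b,\tau}(g)-\chi_{b,\sigma}(g)
\end{equation}
of $B$. Let $A_0$ be the group generated by these characters and $B_0\subset B$ their common kernel. Then $A_0$ is the annihilator of $B_0$. Fix a finite list of quadruples, with repetitions, such that every element of $A_0$ is the sum of \eqref{switch} over a sublist.

For $b\in B_0$ the family $(\chi_{b,\sigma})_{\sigma\in\Sigma_j}$ is coherent. So it agrees on $C_j$ with a character $\chi_{b,j}$ of $\Gamma_{k_j}$. By Faddeev's exact sequence there is $\beta_b\in\Br_1(U)$ with residue $\chi_{b,j}$ at $p_j$ for every $j$. Put $\tilde b=b-f^*\beta_b$, and let $\widetilde B$ be the finite group generated by the $\tilde b$. Since the components have multiplicity one,
\begin{equation}\label{vanish}
\chi_{\tilde b,\sigma}(g)=0\qquad(b\in B_0,\ \sigma\in\Sigma_j,\ g\in C_j\cap\Gamma_\sigma).
\end{equation}

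\smallskip
\emph{Step 2: local conditions.} Choose $S$ large enough for Theorem \ref{subst}. Enlarge it so that, for $v\notin S$, Lemma \ref{loc} holds for $B+\widetilde B$, one has $W_v=\mathcal X(\fo_v)$, and $\widetilde B\cap\Br(X)$ vanishes on $W_v$. Note that $\widetilde B\cap\Br(X)\subset\Br_1(X)$.

For $v\in S$, move $x_v$ slightly into $V(k_v)$. Choose $v_0\in\infty_k$ such that $f(E_{v_0})$ is unbounded. Move $x_{v_0}$ inside $E_{v_0}$ into one of the finitely many components of $V(k_{v_0})$, chosen so that $f$ is unbounded on it. These changes do not affect the values of $\widetilde B\cap\Br(X)$.

Let $(j,g,\sigma,\tau)$ be in the list. The character \eqref{switch} is unchanged when $g$ is replaced by a nearby element. By the Chebotarev theorem we may therefore assume that $g$ is a Frobenius element at a prime $\fq$ of $k_j$ of degree one over a place $v\notin S$, and that these places are all distinct. We call them \emph{auxiliary}. At such a place, replace $x_v$ by a point given by Lemma \ref{loc}(2) for $e=1$, $g$ and $\sigma$, and add $v$ to $S$.

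The sum $\sum_{v\in S}\inv_vb(x_v)$ still vanishes for $b\in\widetilde B\cap\Br(X)$. By Lemma \ref{formal} we can enlarge $S$ again so that
\begin{equation}\label{sumS}
\sum_{v\in S}\inv_v\tilde b(x_v)=0\qquad(b\in B_0).
\end{equation}

For archimedean $v$, let $N_v$ be the component of $x_v$ in $V(k_v)$. For finite $v\in S$, let $N_v\subset W_v\cap V(k_v)$ be an open neighbourhood of $x_v$ on which $B+\widetilde B$ is constant. At an auxiliary place we also require $\ord_\fq(f-a_j)=1$ on $N_v$. The sets $\mathcal U_v=f(N_v)$ are open, and $\mathcal U_{v_0}$ is either an unbounded interval or $U(\mathbb C)$.

\smallskip
\emph{Step 3: the fibre.} Theorem \ref{subst} gives $t\in\fo_S$ lying in all the $\mathcal U_v$ and satisfying \eqref{goal}. For the $j$ with $C_j=\Gamma_{k_j}$ that condition is empty. For $v\in S$ choose $y_v\in N_v$ over $t$. For $v\notin S$ choose $y_v$ by Lemma \ref{loc}, which is possible because every element of $C_j$ fixes a component. Then $(y_v)$ lies in $X_t(\RA_k)\cap(E\times W)$.

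Let $b\in B_0$. By \eqref{vanish}, $\tilde b(y_v)=0$ for $v\notin S$. Hence \eqref{sumS} and the reciprocity law give
$$\sum_v\inv_vb(y_v)=\sum_v\inv_v\tilde b(y_v)+\sum_v\inv_v\beta_b(t)=0 .$$
So the character $\theta:b\mapsto\sum_v\inv_vb(y_v)$ of $B$ lies in $A_0$. Write $-\theta$ as the sum of \eqref{switch} over a sublist. At each corresponding auxiliary place, replace $y_v$ by the point over $t$ which Lemma \ref{loc}(2) gives for $g$ and $\tau$. This point lies in $W_v$, and the replacement adds \eqref{switch} to $\theta$. The resulting adelic point is orthogonal to $B$, as required.
\end{proof}

\section{Application to norm varieties}

\begin{lem}\label{goodlem}
Let $L$ be an \'etale algebra over a number field $K$. Put $\Sigma=\Hom_K(L,\bar K)$ and $\Gamma=\Gamma_K$. The set of all elements of $\Gamma$ with a fixed point is adapted to $\Sigma$ in each of the following cases.

{\rm(1)} $\Gamma$ has a fixed point in $\Sigma$.

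{\rm(2)} $L=L'\times L''$, where $L'$ and $L''$ are non-zero and have linearly disjoint splitting fields.

{\rm(3)} $L$ is a field of prime degree $\ell$.

{\rm(4)} $\Br_{\mathrm{nr}}(\Res^1_{L/K}\mathbb G_m)=\Br(K)$.
\end{lem}

\begin{proof}
Let $(\chi_\sigma)$ be coherent. For $g$ with a fixed point $\sigma$, put $\phi(g)=\chi_\sigma(g)$. This is well defined and invariant under conjugation. We must extend $\phi$ to a character of $\Gamma$. In case (1) it already is one.

(2) Let $\Sigma=\Sigma'\sqcup\Sigma''$ be the corresponding partition, and let $N'$, $N''$ be the kernels of the two actions. Then $\Gamma=N'N''$, and $\phi$ restricts to a $\Gamma$-invariant character on each of $N'$ and $N''$. So $\chi(g'g'')=\phi(g')+\phi(g'')$ is a well-defined character of $\Gamma$. If $g=g'g''$ fixes $\sigma$, then one of $g'$, $g''$ fixes $\sigma$ by definition, and hence both do. Thus $\chi(g)=\chi_\sigma(g)$.

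(3) Let $\chi$ be the corestriction of $\chi_\sigma$ to $\Gamma$. Then $\chi(g)=\sum_O\phi(g^{|O|})$, where $O$ runs over the orbits of $g$ on $\Sigma$. If $g$ has a fixed point, this equals $\ell\phi(g)$. So $\ell\phi$ extends.

Let $N$ be the kernel of the action. The obstruction to extending the invariant character $\phi|_N$ lies in $H^2(\Gamma/N,\Q/\Z)$. This group has order prime to $\ell$, because the Sylow $\ell$-subgroup of $\Gamma/N$ is cyclic. So $u\phi|_N$ extends to a character $\chi'$ for some $u$ prime to $\ell$. On $\Gamma_\sigma$, the difference $u\phi-\chi'$ factors through $\Gamma_\sigma/N$, whose order $u'$ is prime to $\ell$. Hence $uu'\phi$ extends, and therefore so does $\phi$.

(4) The family defines a class $\chi\in H^1(L,\Q/\Z)$. By \cite[Proposition 2.1]{HWW}, coherence implies that the class $\Cor_{L/K}(x,\chi)$ on the norm one torus is unramified, and this class is constant only if $\chi$ comes from $H^1(K,\Q/\Z)$.
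\end{proof}

\begin{proof}[Proof of Theorems \ref{m1} and \ref{m2}]
Let $T$ be the torus $\prod_iN_{L_i/k}(x_i)=1$. It acts on $X$, and $f=t$ is as in \S4. Over $\bar k$, the left-hand side of \eqref{neq} is a product of coordinates $x_\sigma$, indexed by $\Sigma=\bigsqcup_i\Hom_k(L_i,\bar k)$. The points over $a_j$ where exactly one $x_\sigma$ vanishes are smooth on the fibre and lie in $X$. So $\Sigma_j=\Sigma$ as a $\Gamma_{k_j}$-set, whatever $e_j$ is. For $j\notin J$ we take $C_j=\Gamma_{k_j}$, by Lemma \ref{goodlem}(1). By Theorem \ref{main}, it remains to choose $C_j$ for $j\in J$. We may assume that $J\neq\emptyset$.

For Theorem \ref{m1}, let $C_j$ be the set of elements with a fixed point in $\Hom_k(L,\bar k)$. It is adapted by Lemma \ref{goodlem}, and $\Delta=|J|\delta(L)<\frac12$. So (a) holds.

For Theorem \ref{m2}(i), the group $\Gamma_k$ acts on $\Hom_k(L_1,\bar k)\cong\mathbb F_\ell$ by affine maps, whose linear parts form a group of order $h$. As $h\geq1/c_0$, the prime $\ell$ is odd, so $\Gamma_{k_j}$ is still transitive. Let $C_j$ be the set of elements with non-trivial linear part. Each has a fixed point, so $C_j$ is adapted by Lemma \ref{goodlem}(3). It is abelian and $\delta_j\leq2/h$. So (b) holds.

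For Theorem \ref{m2}(ii), all $[L_i:k]$ are at least $2$ because $J\neq\emptyset$. Hence $2^{-r}\leq c_0$ and $r\geq3$. The image of $\Gamma_{k_j}$ in $\prod_{i\leq r}\Gal(L_i/k)$ has index at most two. It therefore surjects onto the product with one suitable factor omitted. Let $C_j$ be the set of elements acting trivially on at least one of the remaining $r-1$ fields. It is abelian, it is adapted by Lemma \ref{goodlem}(2), and $\delta_j\leq2\prod_{i\leq r}(1-1/[L_i:k])$. So (b) holds again.
\end{proof}

In the next example there is no Brauer--Manin obstruction.

\begin{exam}
Let $P\in\Q[t]$ be separable with $n\geq1$ irreducible factors. Let $\ell\geq5$ be prime and $L=\Q(2^{1/\ell})$. Suppose that all factors are linear and $\ell>2n$, or that all have degree at most two and $\ell-1\geq n/c_0$. Then for the smooth affine variety $X:N_{L/\Q}(x)=P(t)$, the set $X(\Q)$ is dense in $X(\RA_\Q^f)$. In particular all its integral models satisfy the integral Hasse principle.
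\end{exam}

\begin{proof}
Here $h=\ell-1$, $\delta(L)=1/\ell$, and $L$ has a real place. So it suffices to show that $\Br_1(X)=\Br(\Q)$.

The geometric Picard group of $V$ is zero. Its geometric units modulo constants form the quotient of the permutation module on the $x_\sigma$ and the linear factors of $P$ by a single invariant relation. Since $H^3(\Q,\Z)=0$, every class in $\Br_1(V)$ is, up to a constant,
$$\Cor_{L/\Q}(x,\chi)+\sum_j\Cor_{k_j/\Q}(t-a_j,\chi_j)$$
with characters $\chi$ of $\Gamma_L$ and $\chi_j$ of $\Gamma_{k_j}$. If it is unramified on $X$, then $\chi+\chi_j=0$ over $Lk_j$ for all $j$.

Corestriction from $Lk_1$ to $L$ shows that $2\chi$ comes from $\Q$. The character $\ell\chi-(\Cor_{L/\Q}\chi)|_L$ vanishes over $Lk_1$, so it is trivial or is the restriction of the quadratic character of $k_1/\Q$. Thus $\ell\chi$ comes from $\Q$, and hence so does $\chi$. Using the equation of $X$, we may now assume that $\chi=0$. Then $\chi_j$ vanishes over $Lk_j$, which is a non-Galois extension of $k_j$ of prime degree. So $\chi_j=0$.
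\end{proof}

The last example shows that the condition $[L_i:k]\mid e_j$, admitted in \cite[Theorem 1.2]{CWX}, does not by itself give strong approximation on the smooth locus.

\begin{exam}\label{counter}
The smooth locus $X$ of $x^2+y^2=t^2(t-1)^2$ over $\Q$ does not satisfy strong approximation off $\infty$ with respect to $\Br_1(X)$.
\end{exam}

\begin{proof}
Let $Z$ be the quadric $u^2+w^2=t(1-t)$ with the two points $u=w=0$ removed. It maps to $X$ by $(x,y)=(u^2-w^2,2uw)$. Its geometric units are constant and its geometric Picard group is $\Z$, so $\Br_1(Z)/\Br(\Q)$ is finite. Take the rational point $(u,w,t)=(\frac12,0,\frac12)$ and move it slightly at the prime $3$, so that $t_3\neq\frac12$. The resulting adelic point is still orthogonal to $\Br_1(Z)$. Its image $(x_v)$ is then orthogonal to $\Br_1(X)$.

The quaternion class $(-1,t(1-t))$ is unramified on $X$, since $-1$ is a square along $t=0$ and along $t=1$. It vanishes at $x_\infty$, so its invariants at the finite $x_v$ sum to zero. Consider a rational point of $X$ close to $(x_v)$ in $X(\RA_\Q^f)$. It has $t\in\frac12\Z$ and $t\neq\frac12$. Also $t\neq0,1$, since $X$ has no real points there. By reciprocity the class vanishes on this point at the real place, so $0<t<1$. This is impossible.
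\end{proof}

\begin{thebibliography}{CTS87}

\bibitem[AW]{AW} N. Achenjang and K. Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.

\bibitem[BM]{BM} T. Browning and L. Matthiesen, \emph{Norm forms for arbitrary number fields as products of linear polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem[CWX]{CWX} Y. Cao, D. Wei and F. Xu, \emph{Strong approximation for a family of norm varieties}, arXiv:1803.11003.

\bibitem[CTS87]{CTS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra 106 (1987).

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CSS]{CSS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov and P. Swinnerton-Dyer, \emph{Rational points and zero-cycles on fibred varieties: Schinzel's hypothesis and Salberger's device}, J. reine angew. Math. 495 (1998).

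\bibitem[DeW]{DeW} C. Demarche and D. Wei, \emph{Hasse principle and weak approximation for multinorm equations}, Israel J. Math. 202 (2014).

\bibitem[DSW]{DSW} U. Derenthal, A. Smeets and D. Wei, \emph{Universal torsors and values of quadratic polynomials represented by norms}, Math. Ann. 361 (2015).

\bibitem[DW]{DW} U. Derenthal and D. Wei, \emph{Strong approximation and descent}, J. reine angew. Math. 731 (2017).

\bibitem[Fr]{Fr} T. Freiberg, \emph{On the $k$-tuples conjecture for sums of two squares}, arXiv:2612.49952.

\bibitem[FI]{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.

\bibitem[Gu]{Gu} F. Gundlach, \emph{Integral Brauer--Manin obstructions for sums of two squares and a power}, J. London Math. Soc. 88 (2013).

\bibitem[Ha94]{Ha94} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. 75 (1994).

\bibitem[Ha08]{Ha08} D. Harari, \emph{Le d\'efaut d'approximation forte pour les groupes alg\'ebriques commutatifs}, Algebra Number Theory 2 (2008).

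\bibitem[HWW]{HWW} Y. Harpaz, D. Wei and O. Wittenberg, \emph{Rational points on fibrations with few non-split fibres}, J. reine angew. Math. 791 (2022).

\bibitem[HW]{HW} Y. Harpaz and O. Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. 183 (2016).

\bibitem[Ho]{Ho} C. Hooley, \emph{On the greatest prime factor of a quadratic polynomial}, Acta Math. 117 (1967).

\bibitem[Ir]{Ir} A. J. Irving, \emph{Cubic polynomials represented by norm forms}, J. reine angew. Math. 723 (2017).

\bibitem[Iw]{Iw} H. Iwaniec, \emph{The half dimensional sieve}, Acta Arith. 29 (1976).

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Mi]{Mi} V. Mitankin, \emph{Integral points on generalised affine Ch\^atelet surfaces}, arXiv:1802.10012.

\bibitem[Sa]{Sa} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. 327 (1981).

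\bibitem[Sh]{Sh} A. Shute, \emph{Polynomials represented by norm forms via the beta sieve}, arXiv:2209.08949.

\end{thebibliography}

\end{document}
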